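# Drawstrings from a logarithmic cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazaras and Xu disproved Sormani's stability conjecture for the Geroch theorem. They constructed 3-tori with almost nonnegative scalar curvature and no small minimal surfaces that converge to a pulled string space. We give a short, self-contained proof. The metric is $w^4(dx^2+dy^2)+w^{-2}dt^2$, where $w-1$ is a multiple of the usual logarithmic cutoff in the plane. With one extra term in $w$, the same argument produces drawstrings over curved bases and along any closed submanifold of codimension two.

## 1. Introduction

Let $S^1=\mathbb R/2\pi\mathbb Z$, let $(N,g)$ be the flat torus $S^1\times S^1$, and give $M=N\times S^1$ the metric $G_0=g+dt^2$. Fix $o\in N$ and put $\gamma=\{o\}\times S^1$. Write $r$ for the distance to $o$ in $N$, which is also the $G_0$-distance to $\gamma$ in $M$. The pseudometric
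$$d_\infty(x,y)=\min\{d_{G_0}(x,y),\ r(x)+r(y)\}$$
defines a quotient $q:M\to Y$ that collapses $\gamma$ to a point. The space $Y$, with the current $q_\#[\![M]\!]$, is the *pulled string space* of [BDS]. We write $\operatorname{minA}$ for the infimum of the areas of closed embedded minimal surfaces.

The main theorem of [KX1] is the following, stated here with explicit constants.

**Theorem A** ([KX1, Theorem 1.2]). *There are smooth warped product metrics $G_i$ on $M=T^3$ with*
$$R_{G_i}\ge-\tfrac1i,\qquad 2\le\operatorname{diam}G_i\le10,\qquad (2\pi)^3\le\operatorname{vol}G_i\le(2\pi)^3+\tfrac1i,\qquad \operatorname{minA}(G_i)\ge4\pi,$$
*such that $(M,G_i)$ converges to $Y$ in the Gromov–Hausdorff and volume-preserving intrinsic flat senses. The limit is not a flat torus.*

This disproves [S, Conjecture 7.1].

### Previous work

Pulled string limits were first obtained using thin tunnels [BDS, BS], which force $\operatorname{minA}\to0$. Lee, Naber and Neumayer [LNN] shrank curves without tunnels in dimensions at least four.

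In dimension three, Kazaras and Xu use the metrics
$$e^{-2u}(d\bar r^2+f^2d\theta^2)+e^{2u}dt^2,\qquad R=2e^{2u}\big(-f''/f-(u')^2\big). \tag{1}$$
They must design two functions $f,u$ so that the concavity of $f$ compensates for $(u')^2$. They give two constructions.

- The first glues four pieces and uses two smoothing lemmas [KX1, §3].
- The second uses cutoffs at four scales, four coupled parameters, three preparatory lemmas and a case analysis [KX1, §4].

In both cases, convergence is deduced from the scrunching theorem of [BS]. The second construction is the simplest earlier one I know. It was adapted to hyperbolic manifolds in [KSX] and extended to oriented submanifolds of codimension two in [KX2].

### What is new

1. The proof of Theorem A (Section 2) uses one explicit function. Near $\gamma$, the whole curvature estimate is the inequality $\Delta\log(r^2+s^2)\ge0$. The other required properties of the function follow by letting $s\to0$. There is no matching, smoothing or balancing of parameters.
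2. Convergence is proved directly by a straight-line homotopy, without the scrunching theorem.
3. One extra term gives the full local drawstring theorem and the $S^2\times S^1$ example of [KX1] (Section 3). It also gives the main theorem of [KX2], without the orientability hypotheses (Section 4).

Section 2 is independent of the later sections. The $W^{1,p}$ stability theorem of [KX1] is a separate result and is not treated here.

### Credit and inputs

I claim no novelty for the identity (2) below. Formulas of this type are studied in [DU]. As I recall it, the passage from $g+w^2dt^2$ to $w^4g+w^{-2}dt^2$ is also the "conformal inversion" used in [KX2] to motivate the choice of $f$ and $u$ heuristically. Here it is applied to a bounded logarithmic cutoff, and this replaces the construction of $f$ and $u$. Regularized logarithms were used to *lengthen* circle fibres in [STW]. The barrier argument in Step 2 is that of [KX1]. Step 4 is similar in spirit to the appendix of [HLS], which treats uniformly bi-Lipschitz metrics.

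We use only:

- the standard formulas for the curvature of a metric, a conformal change and a warped product;
- the maximum principle and the monotonicity formula for minimal surfaces [CM];
- the basic properties of currents recalled in Step 4.

## 2. Proof of Theorem A

**Lemma.** *Let $(N,g)$ be a surface with Gauss curvature $K$, and let $w>0$ be smooth on $N$. The metric*
$$G=w^4g+w^{-2}dt^2$$
*has volume element $w^3\,dA_g\,dt$ and scalar curvature*
$$R_G=2w^{-5}(Kw-\Delta_gw). \tag{2}$$
*If $g=dr^2+\sigma(r)^2d\theta^2$ and $w=w(r)$, the level sets of $r$ have outward mean curvature*
$$H=w^{-2}\big(\sigma'/\sigma+w'/w\big). \tag{3}$$

*Proof.* For a surface metric $h$, the metric $h+\varphi^2dt^2$ has scalar curvature $2(K_h-\varphi^{-1}\Delta_h\varphi)$. For $h=w^4g$ and $\varphi=w^{-1}$,
$$w^4K_h=K-2\frac{\Delta w}{w}+2\frac{|\nabla w|^2}{w^2},\qquad w^4\,\frac{\Delta_h\varphi}{\varphi}=-\frac{\Delta w}{w}+2\frac{|\nabla w|^2}{w^2}.$$
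The gradient terms cancel, which gives (2). The level sets of $r$ have unit normal $w^{-2}\partial_r$ and area element $\sigma w\,d\theta\,dt$, which gives (3). The volume element is immediate. ∎

Over a flat base, we therefore need an almost superharmonic function that is large at one point and equal to $1$ outside a small disc.

### Step 1. The metric

Fix $0<\varepsilon\le\frac12$ and a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\varepsilon/2]$ and $\chi=0$ on $[\varepsilon,\infty)$. For $0<s<\frac12$ put
$$\rho=\sqrt{r^2+s^2},\qquad w=1+\frac{\chi(r)}{\varepsilon}\,\frac{\log\rho}{\log s},\qquad G=w^4g+w^{-2}dt^2 .$$
The function $w$ is smooth on $N$. We claim that for small $s$:

- **(a)** $w\ge1$ everywhere, $w=1$ for $r\ge\varepsilon$, and $w(o)\ge1/\varepsilon$;
- **(b)** $R_G\ge-\varepsilon$;
- **(c)** the tori $\{r=\text{const}\}$ are strictly mean convex for $0<r<\pi$;
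- **(d)** $\int_0^\varepsilon(w^2-1)\,dr\le\varepsilon$ and $\int_M(w^4-1)\,dV_{G_0}\le\varepsilon$.

Where $\chi\ne0$ we have $s\le\rho<1$. Hence $1\le w\le w(o)=1+1/\varepsilon$, and (a) holds.

As $s\to0$ we have $1/\log s\to0$, so $w\to1$ in $C^2$ on compact subsets of $N\setminus\{o\}$. Bounded convergence gives (d).

On $\{r\le\varepsilon/2\}$ we have $\Delta w<0$, because $\log s<0$ and
$$\Delta\log\rho=2s^2/\rho^4>0 .$$
By (2), $R_G>0$ there. On $\{r\ge\varepsilon/2\}$, the $C^2$ convergence gives $R_G\to0$ uniformly. This proves (b).

Finally,
$$rw'=\frac1{\varepsilon\log s}\Big(r\chi'\log\rho+\chi\,\frac{r^2}{\rho^2}\Big)\longrightarrow0\quad\text{uniformly}.$$
By (3), $H=(w+rw')/(rw^3)>0$ for small $s$. This proves (c).

Fix such an $s$. Since $1\le w^3\le w^4$, property (d) gives
$$\operatorname{vol}G_0\le\operatorname{vol}G\le\operatorname{vol}G_0+\varepsilon. \tag{4}$$

### Step 2. Minimal surfaces

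Let $S$ be a closed minimal surface in $(M,G)$, and let $p$ maximize $r$ on $S$. Clearly $r(p)>0$. If $r(p)<\pi$, then $S$ touches a strictly mean convex torus from the inside, contrary to the maximum principle. So $r(p)\ge\pi$.

The ball of radius $2$ about $p$ therefore misses $\{r\le\varepsilon\}$ and is a Euclidean ball. The monotonicity formula gives $\operatorname{area}(S)\ge4\pi$.

### Step 3. Distances

We claim that
$$-2\varepsilon\le d_G-d_\infty\le8\varepsilon. \tag{5}$$

By (d), a radial segment from $x$ to $\gamma$ has $G$-length $\int_0^{r(x)}w^2\,dr\le r(x)+\varepsilon$. By (a), any two points of $\gamma$ are within $G$-distance $\pi\varepsilon$. Thus
$$d_G(x,y)\le r(x)+r(y)+6\varepsilon. \tag{6}$$

The metrics $G$ and $G_0$ agree outside $U=\{r\le\varepsilon\}$. A path from $x$ to $y$ that misses $U$ has the same length in both metrics. A path that meets $U$ has length at least $r(x)+r(y)-2\varepsilon$ in both: count only the parts before its first and after its last visit to $U$.

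Applied to a $G$-minimizing path, this gives $d_G\ge d_\infty-2\varepsilon$. Applied to a $G_0$-minimizing path, together with (6), it gives $d_G\le d_{G_0}+8\varepsilon$. The last inequality and (6) give the upper bound in (5).

So $q:(M,d_G)\to Y$ is onto and distorts distances by at most $8\varepsilon$. Hence
$$d_{GH}\big((M,G),Y\big)\le4\varepsilon. \tag{7}$$

We also have $\pi\le\operatorname{diam}Y\le\sqrt3\,\pi$. For the lower bound, take opposite points on a circle fibre with $r\ge\pi$. By (5), $2\le\operatorname{diam}G\le10$.

### Step 4. Intrinsic flat convergence

We recall three basic facts [AK, SW].

- A compact oriented Riemannian manifold $X$ defines an integral current $[\![X]\!]$. Its mass measure is the volume, and $\partial[\![X]\!]=[\![\partial X]\!]$.
- Push-forward by an $L$-Lipschitz map $F$ preserves integral currents and commutes with $\partial$. For a $k$-dimensional current, $\|F_\#\mathcal T\|\le L^kF_\#\|\mathcal T\|$.
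- Suppose two integral current spaces embed isometrically in a complete metric space, and their currents differ there by $\partial\mathcal B$ with $\mathcal B$ integral. Then, by definition, their intrinsic flat distance $d_{\mathcal F}$ is at most the mass $\mathbf M(\mathcal B)$.

Let $\mathcal T=q_\#[\![M]\!]$. The map $q$ is 1-Lipschitz for $G_0$, and it is an injective local isometry off the null set $\gamma$. So $\|\mathcal T\|=q_\#\operatorname{vol}_{G_0}$, which is the Hausdorff measure $\mathcal H^3$ of $Y$. This measure has positive lower density at every point, again because $q$ is 1-Lipschitz. Thus $(Y,\mathcal T)$ is an integral current space of mass $\operatorname{vol}G_0$.

Put $\eta=8\varepsilon$ and $\hat G=w^4g+dt^2$. Then $\hat G\ge G$ and $\hat G\ge G_0$. By (d), $\operatorname{vol}\hat G\le\operatorname{vol}G_0+\varepsilon$. Define a map into the Banach space $C(M)$, with the supremum norm, by
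$$F:[0,\eta]\times M\to C(M),\qquad F(\tau,x)=\Big(1-\frac\tau\eta\Big)d_G(x,\cdot)+\frac\tau\eta\,d_\infty(x,\cdot).$$
At $\tau=0$ this is an isometric embedding of $(M,d_G)$. At $\tau=\eta$ it is $q$ followed by an isometric embedding of $Y$. Since $d_G,d_\infty\le d_{\hat G}$, estimate (5) gives
$$\|F(\tau,x)-F(\tau',x')\|\le|\tau-\tau'|+d_{\hat G}(x,x').$$
So $F$ is $\sqrt2$-Lipschitz for the metric $d\tau^2+\hat G$.

The boundary of $\mathcal B=F_\#[\![\,[0,\eta]\times M\,]\!]$ is the difference of the two embedded currents. Therefore
$$d_{\mathcal F}\big((M,G),Y\big)\le\mathbf M(\mathcal B)\le4\eta\operatorname{vol}\hat G\le32\,\varepsilon\,(\operatorname{vol}G_0+\varepsilon). \tag{8}$$

### Conclusion

Let $G_i$ be the metric $G$ for $\varepsilon=1/(2i)$. Steps 1–3 give the four bounds in Theorem A. Estimates (7) and (8) give Gromov–Hausdorff and intrinsic flat convergence, and (4) gives $\operatorname{vol}G_i\to\mathbf M(\mathcal T)$.

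A small ball of radius $\tau$ about $q(\gamma)$ has measure $2\pi^2\tau^2$, rather than $\frac43\pi\tau^3$. So $Y$ is not a flat torus. ∎

## 3. Curved bases

Let $g=dr^2+\sigma(r)^2d\theta^2$ be the metric of constant curvature $k$ in polar coordinates.

**Theorem B** ([KX1, Theorem 3.1]). *Given $k\in\mathbb R$ and $\varepsilon,\delta,r_0>0$, there are $0<r_1<r_0$ and a smooth radial function $w\ge1$ on $D=\{r\le2r_1\}$ such that $G=w^4g+w^{-2}dt^2$ has the following properties on $D\times\mathbb R$.*

- *(I) $R_G\ge2(k-\varepsilon)$.*
- *(II, III) $w=1$, and hence $G=g+dt^2$, for $r\ge r_1$.*
- *(IV) $w^{-1}\le\delta$ near $r=0$.*
- *(V) The cylinders $\{r=\mathrm{const}>0\}$ are strictly mean convex.*
- *(VI) The distance from the axis to the boundary is less than $r_0$.*
- *(VII) The volume of $D\times[0,1]$ is less than twice its volume for $g+dt^2$.*

The metric $G$ has the form (1) required in [KX1]: take $u=-\log w$, $d\bar r=w\,dr$ and $f=w\sigma$.

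*Proof.* We add a term that makes $w$ strongly superharmonic. Let $a\ge0$ and $0<s<r_1\le\frac1{10}$. Let $\chi$ be a cutoff as in Step 1, with $r_1$ in place of $\varepsilon$. Put
$$c=\frac1{\log(1/s)},\qquad w=1+c\,\chi(r)\Big(a\log\frac1\rho+\sqrt s-\sqrt\rho\Big). \tag{9}$$
We have $c<\frac12$, and $s\le\rho<1/e$ where $\chi\neq0$. Hence $\frac12\le w\le w(0)=1+a$, and $w\ge1$ if $a\ge1$. As in Step 1, when $s\to0$ with $a$ and $r_1$ fixed,
$$w\to1\ \text{ in }C^2_{\rm loc}(\{r>0\}),\qquad rw'\to0\ \text{ uniformly}. \tag{10}$$

The Euclidean Laplacian of $\sqrt\rho$ is $\rho^{-7/2}(s^2+r^2/4)$, and that of $\log\rho$ is positive. So on $\{0<r\le r_1/2\}$,
$$-\Big(w''+\frac{w'}r\Big)\ge\frac c4\,\rho^{-3/2},\qquad |w-1|,\ |w'|\le(a+1)\frac c\rho. \tag{11}$$

Now take $a=\max\{1,1/\delta\}$. We have $\Delta_gw=w''+(\sigma'/\sigma)w'$ and $\sigma'/\sigma=1/r+O(r)$. Thus (2) and (11) give
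$$R_G-2k\ge c\,\big(\kappa\rho^{-3/2}-C\rho^{-1}\big)\qquad\text{on }\{r\le r_1/2\} \tag{12}$$
for all small $r_1$, where $\kappa,C>0$ depend only on $a$ and $k$.

Since $\rho<2r_1$ here, we can fix $r_1<r_0/2$ so small that the right side of (12) is nonnegative for every $s<r_1$. We also require $r\sigma'/\sigma\ge\frac12$ on $(0,2r_1]$.

Properties (II)–(IV) hold by construction. Now let $s\to0$. Property (I) follows from (12) on $\{r\le r_1/2\}$ and from (10) elsewhere. Property (V) follows from (3) and (10). By bounded convergence,
$$\int_0^{2r_1}w^2\,dr\to2r_1<r_0,\qquad \int_Dw^3\,dA_g\to\operatorname{area}_g(D),$$
which gives (VI) and (VII). ∎

**Corollary C** ([KX1, Theorem 1.3]). *There are metrics $G_i$ on $S^2\times S^1$ with $R_{G_i}\ge2-1/i$, with diameter and volume bounded away from $0$ and $\infty$, and with $\operatorname{minA}$ bounded away from $0$. They converge, in both senses of Theorem A, to the product $S^2\times S^1$ with a circle fibre pulled to a point. The limit has non-Euclidean tangent cones and violates the volume-limit notion of positive scalar curvature.*

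*Proof.* Let $N$ be the unit sphere and $\varepsilon=1/(2i)$. Apply the construction of Theorem B with $k=1$, tolerance $\varepsilon/2$ and $\delta=r_0=\varepsilon$, and extend $w$ by $1$. Then $R_G\ge2-\varepsilon$. Property (a) holds, and so does (d) for small $s$. These are all that (4), (5), (7) and (8) require, so we obtain the convergence and the bounds on diameter and volume.

The level tori are strictly mean convex for $0<r<\pi/2$. As in Step 2, every closed minimal surface contains a point with $r\ge\pi/2$. The unit ball about that point carries the homogeneous product metric. The Riemannian monotonicity formula [CM, (7.5)] then gives a lower area bound independent of $i$.

In the limit space, $\mathcal H^3(B(q(\gamma),\tau))\sim2\pi^2\tau^2$ as $\tau\to0$. Hence
$$\tau^{-5}\Big(\mathcal H^3\big(B(q(\gamma),\tau)\big)-\tfrac43\pi\tau^3\Big)\to+\infty,$$
whereas the volume-limit notion requires a nonpositive limit. Also, a fibre at distance $\tau$ from $q(\gamma)$ contains $\lfloor\pi/\tau\rfloor$ points at mutual distance $2\tau$. So the rescalings at $q(\gamma)$ cannot converge to a Euclidean space. ∎

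## 4. Arbitrary submanifolds of codimension two

The next statement is [KX2, Theorem 1.1], where $M$ and $\Sigma$ are assumed to be oriented.

**Theorem D.** *Let $\Sigma^{n-2}$ be a closed embedded submanifold of a Riemannian manifold $(M^n,g)$, $n\ge3$, and put $r=d_g(\cdot,\Sigma)$. Let $\varepsilon>0$, and let $v\le0$ be a smooth function on $\Sigma$. There are $0<r_1<\varepsilon$ and a smooth metric $g'$ on $M$ such that*

1. *$g'=g$ on $\{r\ge r_1\}$;*
2. *$g'|_\Sigma=e^{2v}g|_\Sigma$;*
3. *$R_{g'}\ge R_g-\varepsilon$;*
4. *$d_{g'}(x,\Sigma)\le3r_1$ whenever $r(x)=r_1$.*

*Proof.* Fix a small compact tubular neighbourhood of $\Sigma$, with nearest-point projection $P$. Let $V=\ker dP$. This is a smooth bundle of rank two, and it contains $\nabla r$ away from $\Sigma$. Put $m=n-2$ and $\mu=m(m+3)$. For a positive function $w$, define
$$g_w=w^{\mu}\,g|_V+w^{-2}\,g|_{V^\perp}.$$

*The flat model.* Consider $\mathbb R^2\times\mathbb R^m$ with $w=e^{\ell(x_1,x_2)}$. The conformal and warped product formulas give
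$$R_{g_w}=w^{-\mu}\big(-(\mu-2m)\Delta\ell-m(m+1)|\nabla\ell|^2\big)=-m(m+1)\,w^{-\mu-1}\Delta w. \tag{13}$$

*The general formula.* Cover the neighbourhood by finitely many compact sets, each carrying a smooth $g$-orthonormal frame $e_1,\dots,e_n$ with $e_1,e_2\in V$. In such a frame, $g_w$ is diagonal and its entries are powers of $w$.

By Koszul's formula, the connection coefficients of $g_w$ are linear combinations of the derivatives $e_iw$ and the structure functions of the frame. The coefficients are universal smooth functions of $w>0$. Consequently, for every $w$,
$$R_{g_w}=\sum_{i,j}\big(A_{ij}(w)\,e_ie_jw+B_{ij}(w)\,e_iw\,e_jw\big)+\sum_iC_i(x,w)\,e_iw+E(x,w). \tag{14}$$
All coefficients are smooth. The functions $A_{ij},B_{ij}$ depend only on $n$, while $C_i$ and $E$ vanish if the frame commutes. After absorbing commutators into the $C_i$, we may take $A$ and $B$ symmetric.

Setting $w\equiv1$ gives $E(x,1)=R_g(x)$. Comparison with (13), where the 2-jet of $w(x_1,x_2)$ is arbitrary, gives
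$$A_{ij}=-m(m+1)\,w^{-\mu-1}\delta_{ij},\qquad B_{ij}=0\qquad(i,j\le2).$$

*The estimate.* Define $w$ by (9), now with $a=e^{-v\circ P}-1\ge0$, and let $g'=g_w$. Properties 1 and 2 hold by construction.

The values of $w$ lie in the fixed interval $[\frac12,1+\max a]$, so the coefficients in (14) and $\partial_wE$ are uniformly bounded. We work on $\{0<r\le r_1/2\}$. All implied constants are independent of $r_1$ and $s$.

Since $|\nabla\rho|\le1$, we have $|w-1|+|\nabla w|=O(c/\rho)$. For $j\ge3$ we have $e_j\rho=0$, so
$$e_jw=c\,(e_ja)\log(1/\rho)=O(1),\qquad e_ie_jw=O(c/\rho)\quad\text{for all }i.$$
The derivative $e_je_iw$ differs from $e_ie_jw$ by $O(|\nabla w|)$. Hence every term in the first sum of (14) with an index at least $3$ is $O(c/\rho)$. So are the second sum and $E(x,w)-R_g$.

On each fibre of $P$, the function $a$ is constant and $r$ is the intrinsic distance from the centre. The fibre Laplacian of $r$ is $1/r+O(r)$, uniformly over the compact $\Sigma$. The operator $e_1e_1+e_2e_2$ differs from the fibre Laplacian by a bounded vector field. Therefore, with primes denoting $\partial_r$,
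$$(e_1e_1+e_2e_2)w=w''+w'/r+O(c/\rho).$$
Inserting (11) into (14), we obtain
$$R_{g'}-R_g\ge c\,\big(\kappa\rho^{-3/2}-C\rho^{-1}\big)$$
with $\kappa,C>0$ independent of $r_1$ and $s$. By continuity, this also holds on $\Sigma$.

Fix $r_1<\varepsilon$ so small that the right side is nonnegative whenever $\rho<2r_1$, and let $s\to0$. On $\{r\ge r_1/2\}$ we have $g'\to g$ in $C^2$, so property 3 holds for small $s$.

Finally, let $\bar w$ be the function (9) with the constant $\max a$ in place of $a$. A radial segment from $\{r=r_1\}$ to $\Sigma$ has $g'$-length at most $\int_0^{r_1}\bar w^{\mu/2}\,dr$. This tends to $r_1$ by bounded convergence, which gives property 4. ∎
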